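\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Factoriality and simplicity from the fusion rules]
{Factoriality and simplicity for quantum automorphism groups from the fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\G$ be the quantum automorphism group of a finite dimensional C$^\ast$-algebra $B$ with its canonical trace. Brannan proved that if $\dim B \ge 8$, then $L^\infty(\G)$ is a full type II$_1$-factor and $C_r(\G)$ is simple with unique trace. We give a short proof of this theorem, based on the fusion rules of $\G$ and Schur's lemma. The proof works for all $\dim B \ge 5$, which is the optimal range. It includes an elementary proof of the property of rapid decay for the dual of $\G$.
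\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

A finite dimensional C$^\ast$-algebra $B$ has a canonical tracial state $\psi$, obtained by letting $B$ act on itself by left multiplication. Wang \cite{Wa} constructed the universal compact quantum group $\G = \G_{\mathrm{aut}}(B,\psi)$ acting on $B$ and preserving $\psi$. For $B = \C^N$ this is the quantum permutation group $S_N^+$. Banica \cite{Ba99} found that $\G$ has the fusion rules of $SO(3)$ once $\dim B \ge 4$, and that it is co-amenable exactly when $\dim B \le 4$.

For $\dim B \ge 5$, the reduced operator algebras of $\G$ are expected to resemble those of a free group: $L^\infty(\G)$ should be a full II$_1$-factor, and $C_r(\G)$ should be simple with unique trace. Brannan \cite[Theorem 5.1 and Corollary 5.12]{Br} proved both statements for $\dim B \ge 8$, leaving open the six algebras of dimension $5$, $6$ and $7$. The same threshold appears in Lemeux's work on free wreath products \cite{Le}. We know of no other proof of Brannan's theorem, and of no treatment of the six remaining cases.

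The proof in \cite{Br} adapts the method of Vaes and Vergnioux \cite[Section 7]{VaVe} for free orthogonal quantum groups. The operator of commutation with the generators is computed explicitly as a block-tridiagonal operator on $L^2(\G)$. One of its three diagonals is bounded below by applying the Frenkel--Khovanov recursion for Jones--Wenzl projections twice. A numerical estimate then shows that this diagonal dominates the other two when $\dim B \ge 8$. Simplicity requires in addition the property of rapid decay, which is proved using the formula for Temperley--Lieb theta nets and a case distinction by parity.

Here we prove, for every $\dim B \ge 5$, that $L^\infty(\G)$ is a full II$_1$-factor (Theorem \ref{thm:factor}) and that $C_r(\G)$ is simple with unique trace (Corollary \ref{cor:simple}). None of the computations just described is needed. Apart from the Peter--Weyl theory of compact quantum groups of Kac type, the only result we import is Banica's description of the fusion rules.

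The idea is as follows. The irreducible representations $U^k$ of $\G$ are labeled by $k \in \N$, which we call the \textit{degree}. Write $U^1 = [u_{ij}]$ in a suitable orthonormal basis $\{e_i\}_{i=1}^d$. The averaging map $\Phi(x) = d^{-1}\sum_{i,j} u_{ij}xu_{ij}$ sends the matrix coefficient given by vectors $\xi,\eta$ to the matrix coefficient given by $c\xi, c\eta$, where
\[
c\xi = d^{-1/2}\sum_{i=1}^d e_i \otimes \xi \otimes e_i .
\]
We study the isometry $c$ on single vectors. The key point (Proposition \ref{prop:drift}) is that if $\xi$ has degree $k \ge 1$, then the mean degree of $c\xi$ is at least $k + \frac{1}{10}$. This is an analogue of the fact that conjugating a non-trivial word in a free group by a random generator tends to make it longer. Iterating $\Phi$ therefore pushes a coefficient into high degrees, where coefficients of unit vectors are exponentially small. Smallness in $L^2$ is just Schur orthogonality, and gives fullness. Smallness in norm follows from rapid decay (Theorem \ref{thm:RD}), and gives simplicity.

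Several ingredients come from earlier work. The map $\Phi$, and its use together with rapid decay to prove simplicity, are taken from \cite{VaVe, Br}. Such averaging maps go back to Banica \cite{Ba97}, and a general form of the rapid decay argument is given in \cite{AmJeWa}. Our proof of rapid decay follows the outline of Haagerup \cite{Ha}, Vergnioux \cite{Ve} and Brannan \cite{Br}; see also \cite{BrCo}. Its main step is a lower bound of the same kind as \cite[Lemma A.6]{VaVe}, which we obtain from the inequality $pq \ge p+q-1$ for commuting projections. Lemma \ref{lem:trace} contains the familiar partial trace formula for Jones--Wenzl projections, and the angle in Lemma \ref{lem:angle} is a $6j$-symbol \cite{KaLi}; we prove both directly. Passing from a drift to an exponential estimate is standard for Markov chains \cite{MeTw}, and reading off a spectral bound from decay on a dense subspace is in the spirit of \cite{CoHaHo}. What we believe to be new is the drift estimate for $c$, its use in place of the commutator computation, and the proof of Lemma \ref{lem:J}.

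Section \ref{section:prelims} fixes notation. Section \ref{section:QAG} recalls the fusion rules and draws two elementary consequences from them. Section \ref{section:RD} proves rapid decay, which is needed only for the C$^\ast$-algebraic statement. Section \ref{section:AS} contains the drift estimate and the main results.

\section{Preliminaries} \label{section:prelims}

\subsection{Notation}
Inner products are linear in the second variable, and $\N$ contains $0$. We identify a vector $\xi \in K$ with the map $\C \to K$, $1 \mapsto \xi$, so that $\xi^*$ is a linear functional. We write $\Tr$ for the unnormalized trace and $\|\cdot\|_{\HS}$ for the associated Hilbert--Schmidt norm.

\subsection{Compact Quantum Groups of Kac Type}
The facts in this subsection can be found in \cite{Wo}. Let $\G$ be a compact quantum group whose Haar state $h$ is a trace, and let $L^2(\G)$ be the GNS space, with norm $\|x\|_2 = h(x^*x)^{1/2}$. The $\ast$-algebra $\Pol(\G)$ of matrix coefficients acts faithfully on $L^2(\G)$. Its norm closure is $C_r(\G)$, its weak closure is $L^\infty(\G)$, and $h$ is faithful on $L^\infty(\G)$.

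All representations are finite dimensional and unitary. Thus a representation on $K$ is a unitary $W \in \mc B(K) \otimes \Pol(\G)$, and it is an orthogonal direct sum of irreducibles. We write $W \boxtimes W' = W_{13}W'_{23}$ for the tensor product and $\Mor(W,W')$ for the space of intertwiners. Products, adjoints and tensor products of intertwiners are intertwiners. For $a \in \mc B(K)$ and $\xi,\eta \in K$, put
\[
W(a) = (\Tr \otimes \id)\big((a \otimes 1)W\big), \qquad W_{\xi,\eta} = W(\eta\xi^*) = (\xi^* \otimes 1)W(\eta \otimes 1).
\]
If $V_j \in \Mor(W^j,W)$ are isometries with $\sum_j V_jV_j^* = 1$, then
\begin{equation} \label{eqn:coeff}
W(a) = \sum_j W^j(V_j^*aV_j). \qquad \text{Also,} \quad W(a)W'(b) = (W \boxtimes W')(a \otimes b).
\end{equation}
The operator $(\id \otimes h)W$ is the orthogonal projection onto the fixed vectors of $W$. Finally, the Schur orthogonality relations say that coefficients of inequivalent irreducibles are orthogonal in $L^2(\G)$, and that
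\begin{equation} \label{eqn:schur}
\|W(a)\|_2 = (\dim K)^{-1/2}\|a\|_{\HS} \qquad (W \text{ irreducible}).
\end{equation}

\section{Quantum Automorphism Groups} \label{section:QAG}

From now on $B$ is a C$^\ast$-algebra of finite dimension $N \ge 5$, $\psi$ is its canonical trace, and $\G = \G_{\mathrm{aut}}(B,\psi)$. This quantum group is of Kac type \cite{Wa}. Let $\alpha: B \to B \otimes \Pol(\G)$ be its defining action. It is a unital $\ast$-homomorphism, and it gives a unitary representation on $B$ for the inner product $\psi(a^*b)$. Put
\[
H = B \ominus \C 1, \qquad d = \dim H = N-1 \ge 4.
\]
Since $\psi$ is a trace, $H$ has an orthonormal basis $\{e_i\}_{i=1}^d$ of self-adjoint elements. The representation $U^1 = [u_{ij}]$ on $H$ is given by $\alpha(e_j) = \sum_i e_i \otimes u_{ij}$. Each $u_{ij}$ is then self-adjoint, so unitarity gives $\sum_j u_{ij}u_{kj} = \delta_{ik}1$. Equivalently,
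\[
R = \sum_{i=1}^d e_i \otimes e_i \in \Mor(1, U^1 \boxtimes U^1).
\]

\subsection{Representation Theory}

\begin{thm}[\cite{Ba99}, Theorem 4.1] \label{thm:fusion}
The irreducible representations of $\G$, up to equivalence, form a sequence $\{U^k\}_{k \in \N}$ in which $U^0$ is trivial, $U^1$ is as above, and
\[
U^n \boxtimes U^k \cong \bigoplus_{l=|n-k|}^{n+k} U^l \qquad (n,k \in \N).
\]
\end{thm}

Write $d_k = \dim U^k$, so that $d_0 = 1$ and $d_1 = d$.

\begin{lem} \label{lem:dims}
For $n \ge 0$ and $k \ge 1$,
\[
d_{k} \ge \tfrac52 d_{k-1}, \qquad d_{n+k} \le d_nd_k \le \tfrac53 d_{n+k}, \qquad d_k^2 - d_{k-1}d_{k+1} = N.
\]
The middle statement also holds for $k=0$.
\end{lem}

\begin{proof}
We have $d_1 \ge 4d_0$, and inductively $d_{k+1} = (d-1)d_k - d_{k-1} \ge (3 - \frac25)d_k \ge \frac52 d_k$. Hence $d_{n+k} \le d_nd_k = \sum_{l=|n-k|}^{n+k}d_l \le d_{n+k}\sum_{j \ge 0}(\frac25)^j = \frac53 d_{n+k}$. Lastly, $d_k^2 = \sum_{l=0}^{2k}d_l$ and $d_{k-1}d_{k+1} = \sum_{l=2}^{2k}d_l$, and these differ by $d_0+d_1 = N$.
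\end{proof}

\subsection{Explicit Models}
By Theorem \ref{thm:fusion} and induction, $H^{\otimes k}$ contains $U^k$ exactly once and contains no $U^l$ with $l>k$. We realize $U^k$ on this subspace $H_k \subseteq H^{\otimes k}$ and write $p_k$ for the orthogonal projection onto it. Since $H_n \otimes H_k$ contains a copy of $U^{n+k}$, we have
\[
H_{n+k} \subseteq H_n \otimes H_k, \qquad \text{that is,} \qquad p_{n+k} \le p_n \otimes p_k.
\]

\begin{lem} \label{lem:trace}
Let $E \in \mc B(H_n \otimes H_k)$ be the orthogonal projection onto the copy of $U^l$, where $|n-k| \le l \le n+k$. Then
\[
(\id \otimes \Tr)(E) = \frac{d_l}{d_n}\,\id_{H_n}, \qquad (\Tr \otimes \id)(E) = \frac{d_l}{d_k}\,\id_{H_k}.
\]
\end{lem}

\begin{proof}
If $X$ is a self-intertwiner of a tensor power of $H$, then its partial trace over the last leg is $(1 \otimes R^*)(X \otimes 1)(1 \otimes R)$, which is again an intertwiner. Extend $E$ by zero to $H^{\otimes(n+k)}$ and apply this $k$ times. We find that $(\id \otimes \Tr)(E)$ is a self-intertwiner of $H_n$. It is a scalar by Schur's lemma, and its trace is $d_l$. The second formula is proved in the same way, using the first leg.
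\end{proof}

In particular, let $t_s \in H_s \otimes H_s$ be a fixed vector of norm one. Lemma \ref{lem:trace}, applied to $E = t_st_s^*$, shows that its Schmidt decomposition is
\begin{equation} \label{eqn:ts}
t_s = d_s^{-1/2}\sum_{i=1}^{d_s} f_i \otimes g_i
\end{equation}
for two orthonormal bases $\{f_i\}$ and $\{g_i\}$ of $H_s$.

\section{The Property of Rapid Decay} \label{section:RD}

The following is \cite[Theorem 4.10]{Br}, with an explicit constant.

\begin{thm} \label{thm:RD}
If $x$ is a linear combination of matrix coefficients of $U^n$, then
\[
\|x\| \le 7\sqrt{d}\,(2n+1)\|x\|_2.
\]
\end{thm}

For $0 \le s \le \min\{n,k\}$, consider the intertwiner
\[
J = (p_n \otimes p_k)(1 \otimes t_s \otimes 1) : H_{n-s} \otimes H_{k-s} \to H_n \otimes H_k.
\]

\begin{lem} \label{lem:J}
We have $J^*J \ge \frac15$. Moreover, $\|J^*(a \otimes b)J\|_{\HS} \le d_s^{-1}\|a\|_{\HS}\|b\|_{\HS}$ for all $a \in \mc B(H_n)$ and $b \in \mc B(H_k)$.
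\end{lem}

\begin{proof}
Let $\zeta \in H_{n-s} \otimes H_{k-s}$ be a unit vector and put $\zeta' = (1 \otimes t_s \otimes 1)\zeta$. By \eqref{eqn:ts} and Lemmas \ref{lem:trace} and \ref{lem:dims},
\[
\langle \zeta'|(p_n \otimes 1)\zeta'\rangle = d_s^{-1}\big\langle \zeta \big| \big((\id \otimes \Tr)(p_n) \otimes 1\big)\zeta \big\rangle = \frac{d_n}{d_{n-s}d_s} \ge \frac35,
\]
and likewise $\langle \zeta'|(1 \otimes p_k)\zeta'\rangle \ge \frac35$. As $p_n \otimes p_k \ge p_n \otimes 1 + 1 \otimes p_k - 1$, we get $\|J\zeta\|^2 \ge \frac15$.

Next extend $a$ by zero to $H_{n-s} \otimes H_s$ and $b$ by zero to $H_s \otimes H_{k-s}$, and write
\[
a = \sum_{i,j} a_{ij} \otimes f_if_j^*, \qquad b = \sum_{i,j} g_ig_j^* \otimes b_{ij}.
\]
Then $J^*(a \otimes b)J = d_s^{-1}\sum_{i,j} a_{ij} \otimes b_{ij}$. The second claim follows, since the Cauchy--Schwarz inequality gives $\sum_{i,j}\|a_{ij}\|_{\HS}\|b_{ij}\|_{\HS} \le \|a\|_{\HS}\|b\|_{\HS}$.
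\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RD}]
Let $P_l$ be the orthogonal projection of $L^2(\G)$ onto the span of the coefficients of $U^l$. Write $x = U^n(a)$, let $y = U^k(b)$, and let $|n-k| \le l \le n+k$. Put $s = \lfloor (n+k-l)/2 \rfloor$. Then $s \le \min\{n,k\}$ and $l \le n+k-2s \le l+1$, so there is an isometric intertwiner $V: H_l \to H_{n-s} \otimes H_{k-s}$. By Schur's lemma and Lemma \ref{lem:J}, $V^*J^*JV$ is a scalar $\gamma \ge \frac15$. Thus $\gamma^{-1/2}JV$ is an isometric intertwiner onto the unique copy of $U^l$ in $H_n \otimes H_k$. By \eqref{eqn:coeff}, \eqref{eqn:schur} and Lemma \ref{lem:J},
\[
\|P_l(xy)\|_2 = \frac{\|V^*J^*(a \otimes b)JV\|_{\HS}}{\gamma\, d_l^{1/2}} \le 5\Big(\frac{d_nd_k}{d_s^2d_l}\Big)^{1/2}\|x\|_2\|y\|_2.
\]
Lemma \ref{lem:dims} gives
\[
\frac{d_nd_k}{d_s^2} \le d_{n-s}d_{k-s} \le \tfrac53 d_{n+k-2s} \le \tfrac53 d_{l+1} \le \tfrac53 d\, d_l.
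\]
Hence $\|P_lxP_k\| \le 7\sqrt d\,\|x\|_2$. For all other values of $l$ we have $P_lxP_k = 0$. Therefore $x$ is the sum of the $2n+1$ operators $\sum_k P_{k+j}xP_k$ with $|j| \le n$, where $P_l = 0$ for $l<0$. In each of these sums the terms have orthogonal domains and orthogonal ranges, so each sum has norm at most $7\sqrt d\,\|x\|_2$.
\end{proof}

\section{Algebraic Structure} \label{section:AS}

\subsection{Factoriality and Fullness}
A II$_1$-factor $(M,\tau)$ is called \textit{full} if $\|x_n - \tau(x_n)1\|_2 \to 0$ whenever $(x_n)$ is a bounded sequence with $\|x_ny - yx_n\|_2 \to 0$ for all $y \in M$.

\begin{thm} \label{thm:factor}
If $\dim B \ge 5$, then $L^\infty(\G)$ is a full type II$_1$-factor. More precisely,
\begin{equation} \label{eqn:gap}
\sum_{i,j=1}^d \|u_{ij}x - xu_{ij}\|_2^2 \ge \frac{d}{800}\,\|x - h(x)1\|_2^2 \qquad (x \in L^\infty(\G)).
\end{equation}
\end{thm}

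We work with the completely positive map
\[
\Phi(x) = \frac1d\sum_{i,j=1}^d u_{ij}xu_{ij} \qquad (x \in L^\infty(\G)).
\]
Since $\sum_{i,j}u_{ij}^2 = d1$, this map is unital, and it preserves $h$ and every tracial state on $C_r(\G)$. For a representation $W$ on $K$, define an isometry
\[
c : K \to H \otimes K \otimes H, \qquad c\xi = d^{-1/2}\sum_{i=1}^d e_i \otimes \xi \otimes e_i.
\]
It is not an intertwiner in general. By the product formula in \eqref{eqn:coeff},
\begin{equation} \label{eqn:Phic}
\Phi(W_{\xi,\eta}) = (U^1 \boxtimes W \boxtimes U^1)_{c\xi,c\eta} \qquad (\xi,\eta \in K).
\end{equation}

\subsection{Analysis of the isometry $c$}
On any representation space, let $D$ be the \textit{degree operator}, which acts as the scalar $l$ on the $U^l$-isotypic subspace. It commutes with all intertwiners.

\begin{prop} \label{prop:drift}
If $k \ge 1$ and $\xi \in H_k$ is a unit vector, then $\langle c\xi|Dc\xi\rangle \ge k + \frac{1}{10}$.
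\end{prop}

To prove this, we compare the change of degree on $H \otimes H_k \otimes H$ with the changes caused by the two outer factors separately. The means of the latter can be computed exactly.

\begin{notat}
Fix $k \ge 1$. Let $E_\pm$ be the projection onto the copy of $U^{k \pm 1}$ in $H \otimes H_k$, tensored on the right by $\id_H$. Let $F_\pm$ be the projection onto the copy of $U^{k \pm 1}$ in $H_k \otimes H$, tensored on the left by $\id_H$. On $H \otimes H_k \otimes H$, put
\[
S = D - k, \qquad S_L = E_+ - E_-, \qquad S_R = F_+ - F_-.
\]
The spectrum of $S$ lies in $\{0,\pm1,\pm2\}$, and we write $K_j = \ker(S-j)$. Each $K_j$ is invariant under the intertwiners $E_\pm$ and $F_\pm$.
\end{notat}

\begin{lem} \label{lem:angle}
The restrictions of $F_+ - E_-$ and $E_+ - F_-$ to $K_0$ both have norm $\sqrt N/d_k$.
\end{lem}

\begin{proof}
Write $K_0 \cong M \otimes H_k$, where $M = \Mor(U^k, U^1 \boxtimes U^k \boxtimes U^1)$ has the inner product given by $v^*v' = \langle v|v'\rangle \id_{H_k}$. Self-intertwiners act on the factor $M$. The ranges of $E_-$ and $F_+$ are equivalent to $U^{k-1} \boxtimes U^1$ and $U^1 \boxtimes U^{k+1}$, each of which contains $U^k$ exactly once. So $E_-$ and $F_+$ act on $M$ as rank one projections. The norm of their difference is $\sin\theta$, where $\theta$ is the angle between their ranges.

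Define $v \in M$ by
\[
v\xi = (1 \otimes p_k \otimes 1)(R \otimes \xi) \qquad (\xi \in H_k \subseteq H_{k-1} \otimes H).
\]
This is the restriction to $H_k$ of $w \otimes \id_H$, where $w = (1 \otimes p_k)(R \otimes 1)$ is an intertwiner from $H_{k-1}$ to $H \otimes H_k$. Hence $E_-v = v$. Also $F_+v\xi = (1 \otimes p_{k+1})(R \otimes \xi)$, because $p_{k+1} \le p_k \otimes 1$. For a unit vector $\xi$, Lemma \ref{lem:trace} gives
\begin{align*}
\|v\xi\|^2 &= \sum_i \langle e_i \otimes \xi|(p_k \otimes 1)(e_i \otimes \xi)\rangle = \frac{d_k}{d_{k-1}}, \\
\|F_+v\xi\|^2 &= \sum_i \langle e_i \otimes \xi|p_{k+1}(e_i \otimes \xi)\rangle = \frac{d_{k+1}}{d_k}.
\end{align*}
Thus $\cos^2\theta = d_{k-1}d_{k+1}/d_k^2$, and $\sin^2\theta = N/d_k^2$ by Lemma \ref{lem:dims}. For $E_+ - F_-$, use the mirror image $\xi \mapsto (1 \otimes p_k \otimes 1)(\xi \otimes R)$ of $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
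We first show that
\begin{equation} \label{eqn:compare}
S_L + S_R \le S + \max\{1, 2\sqrt N/d_k\}.
\end{equation}
It suffices to check this on each $K_j$. The eigenspace of $S_L$ for $i \in \{0,\pm1\}$ is equivalent to $U^{k+i} \boxtimes U^1$, which contains $U^{k+j}$ only if $i \le j+1$. So $S_L \le \min\{1,j+1\}$ on $K_j$, and the same holds for $S_R$. For $j \ne 0$ we have $2\min\{1,j+1\} \le j+1$, which gives \eqref{eqn:compare} on $K_j$. On $K_0$, Lemma \ref{lem:angle} gives
\[
S_L + S_R = (F_+ - E_-) + (E_+ - F_-) \le 2\sqrt N/d_k.
\]

Now $\langle c\xi|(X \otimes 1)c\xi\rangle = d^{-1}\langle \xi|(\Tr \otimes \id)(X)\xi\rangle$ for any $X \in \mc B(H \otimes H_k)$, and similarly on the other side. By Lemma \ref{lem:trace} and the relation $dd_k = d_{k-1}+d_k+d_{k+1}$,
\[
\langle c\xi|S_Lc\xi\rangle = \langle c\xi|S_Rc\xi\rangle = \frac{d_{k+1}-d_{k-1}}{dd_k} = 1 - \frac1d - \frac{2d_{k-1}}{dd_k}.
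\]
Using \eqref{eqn:compare} and $d \ge 4$, we obtain
\[
\langle c\xi|Sc\xi\rangle \ge \frac32 - \frac{d_{k-1}}{d_k} - \max\Big\{1, \frac{2\sqrt N}{d_k}\Big\}.
\]
Note that $2\sqrt N/d_1 = 2\sqrt{d+1}/d \le \sqrt5/2 < \frac98$. For $k=1$ the right-hand side is therefore at least $\frac32 - \frac14 - \frac98 = \frac18$. For $k \ge 2$ we have $d_k \ge \frac52 d_1$, so the maximum equals $1$, and the right-hand side is at least $\frac32 - \frac25 - 1 = \frac1{10}$.
\end{proof}

We next turn the drift into exponential decay. Put $\rho = 1 - \frac{1}{1600}$. On each representation space, define a weighted norm by
\[
|\xi|^2 = \langle \xi|e^{-D/80}\xi\rangle.
\]

\begin{lem} \label{lem:contract}
Let $W$ be a representation on $K$, and let $\xi \in K$ be orthogonal to the fixed vectors. Then $c\xi$ is orthogonal to the fixed vectors of $U^1 \boxtimes W \boxtimes U^1$, and $|c\xi|^2 \le \rho|\xi|^2$.
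\end{lem}

\begin{proof}
The squared norm of the projection of $\xi$ onto the fixed vectors is $h(W_{\xi,\xi})$. So the first claim follows from \eqref{eqn:Phic} and $h \circ \Phi = h$.

For the second, decompose $K$ into orthogonal irreducible subspaces $K^{(m)}$. The map $c$ sends $K^{(m)}$ into $H \otimes K^{(m)} \otimes H$, and these subspaces are mutually orthogonal and invariant under $D$. We may therefore assume that $\xi$ is a unit vector in $H_k$ with $k \ge 1$. Since $\|S\| \le 2$ and $e^{-y} \le 1 - y + y^2$ for $|y| \le 1$, Proposition \ref{prop:drift} gives
\[
\frac{|c\xi|^2}{|\xi|^2} = \langle c\xi|e^{-S/80}c\xi\rangle \le 1 - \frac{1}{800} + \frac{4}{6400} = \rho. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:decay}
There is a constant $C$, depending only on $N$, such that for all $k \ge 1$, $n \in \N$ and unit vectors $\xi,\eta \in H_k$,
\[
\|\Phi^n(U^k_{\xi,\eta})\|_2 \le \rho^n \qquad \text{and} \qquad \|\Phi^n(U^k_{\xi,\eta})\| \le C\rho^n.
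\]
\end{prop}

\begin{proof}
Let $\xi',\eta' \in H_l$, where $l \in \N$. By \eqref{eqn:schur}, Theorem \ref{thm:RD} and the bound $d_l \ge (\frac52)^l$,
\begin{align*}
\|U^l_{\xi',\eta'}\|_2 &= d_l^{-1/2}\|\xi'\|\|\eta'\| \le |\xi'||\eta'|, \\
\|U^l_{\xi',\eta'}\| &\le 7\sqrt d\,(2l+1)d_l^{-1/2}\|\xi'\|\|\eta'\| \le C|\xi'||\eta'|,
\end{align*}
where $C = 7\sqrt d\,\sup_l (2l+1)(\frac25)^{l/2}e^{l/80} < \infty$. Decomposing into irreducibles and using \eqref{eqn:coeff} and the Cauchy--Schwarz inequality, we get
\[
\|W_{\xi',\eta'}\|_2 \le |\xi'||\eta'|, \qquad \|W_{\xi',\eta'}\| \le C|\xi'||\eta'|
\]
for every representation $W$ and all vectors $\xi',\eta'$ in its space. By \eqref{eqn:Phic}, $\Phi^n(U^k_{\xi,\eta})$ is the coefficient of the representation on $H^{\otimes n} \otimes H_k \otimes H^{\otimes n}$ given by the vectors $c^n\xi$ and $c^n\eta$. By Lemma \ref{lem:contract}, $|c^n\xi||c^n\eta| \le \rho^n|\xi||\eta| \le \rho^n$.
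\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Since $h$ is a trace and the $u_{ij}$ are self-adjoint, $\Phi$ extends to a bounded self-adjoint operator on $L^2(\G)$. Let $T$ be its restriction to the invariant subspace $L^2(\G) \ominus \C1$. For $\rho' > \rho$, let $Q$ be the spectral projection of $|T|$ for $[\rho',\infty)$. If $x = U^k_{\xi,\eta}$ is as in Proposition \ref{prop:decay}, then
\[
(\rho')^n\|Qx\|_2 \le \|T^nx\|_2 \le \rho^n \qquad (n \in \N),
\]
so $Qx = 0$. Such elements span a dense subspace of $L^2(\G) \ominus \C1$. Hence $Q = 0$, and so $\|T\| \le \rho$. For $x \in L^\infty(\G)$ with $h(x) = 0$, expanding the squares now gives
\[
\sum_{i,j}\|u_{ij}x - xu_{ij}\|_2^2 = 2d\big(\|x\|_2^2 - \langle x|Tx\rangle\big) \ge 2d(1-\rho)\|x\|_2^2.
\]
Applying this to $x - h(x)1$ for a general $x$ proves \eqref{eqn:gap}.

By \eqref{eqn:gap}, the center of $L^\infty(\G)$ is trivial. As $L^\infty(\G)$ is infinite dimensional and has a faithful normal tracial state, it is a II$_1$-factor. Applying \eqref{eqn:gap} to the terms of an asymptotically central sequence shows that it is full.
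\end{proof}

\subsection{Simplicity of $C_r(\G)$}

\begin{cor} \label{cor:simple}
If $\dim B \ge 5$, then $\|\Phi^n(x) - h(x)1\| \to 0$ for every $x \in C_r(\G)$. Consequently $C_r(\G)$ is simple, and $h$ is its only tracial state.
\end{cor}

\begin{proof}
The convergence holds for $x \in \Pol(\G)$ by Proposition \ref{prop:decay} and linearity. It extends to $C_r(\G)$ because the maps $\Phi^n$ are contractions. A non-zero closed two-sided ideal contains some positive $x \ne 0$. It then contains each $\Phi^n(x)$, and hence the invertible element $h(x)1$. If $\tau$ is a tracial state, then $\tau(x) = \tau(\Phi^n(x)) \to h(x)$ for every $x \in C_r(\G)$.
\end{proof}

\begin{rem}
The hypothesis $\dim B \ge 5$ is optimal in both results. For $\dim B \le 3$, $\G$ is a finite group. For $\dim B = 4$, $\G$ is $SO(3)$ or $S_4^+$, and $L^\infty(\G)$ has infinite dimensional center \cite[Remark 5.2]{Br}. In these two cases $\G$ is also co-amenable, so the counit is a character of $C_r(\G)$.
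\end{rem}

\begin{rem}
Brannan also proved, by a separate argument that we have neither used nor reproved, that $L^\infty(\G)$ is solid \cite[Corollary 5.14]{Br}. A full II$_1$-factor is not injective, and a solid non-injective II$_1$-factor is prime. Together with Theorem \ref{thm:factor}, his result thus shows that $L^\infty(\G)$ is prime for all $\dim B \ge 5$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AmJeWa} T. Amrutam, D. Jekel and M. Wasilewski, \emph{Simplicity of $q$-Gaussian C$^\ast$-algebras}, preprint (2026), arXiv:2606.10723.

\bibitem{Ba97} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

\bibitem{Ba99} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), 763--780.

\bibitem{Br} M. Brannan, \emph{Reduced operator algebras of trace-preserving quantum automorphism groups}, Doc. Math. \textbf{18} (2013), 1349--1402. Statement numbers refer to arXiv:1202.5020.

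\bibitem{BrCo} M. Brannan and B. Collins, \emph{Highly entangled, non-random subspaces of tensor products from quantum groups}, Comm. Math. Phys. \textbf{358} (2018), 1007--1025.

\bibitem{CoHaHo} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{Ha} U. Haagerup, \emph{An example of a non nuclear C$^\ast$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{KaLi} L. Kauffman and S. Lins, \emph{Temperley--Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud. 134, Princeton University Press, 1994.

\bibitem{Le} F. Lemeux, \emph{The fusion rules of some free wreath product quantum groups and applications}, J. Funct. Anal. \textbf{267} (2014), 2507--2550.

\bibitem{MeTw} S. Meyn and R. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

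\bibitem{VaVe} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{Ve} R. Vergnioux, \emph{The property of rapid decay for discrete quantum groups}, J. Operator Theory \textbf{57} (2007), 303--324.

\bibitem{Wa} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

\bibitem{Wo} S. L. Woronowicz, \emph{Compact quantum groups}, in Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\end{thebibliography}

\end{document}
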